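\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\cM}{\mathcal M}
\newcommand{\sA}{\mathsf A}
\newcommand{\sC}{\mathsf C}
\newcommand{\si}{\mathsf i}
\newcommand{\spp}{\mathsf p}
\newcommand{\sh}{\mathsf h}
\newcommand{\Def}{\mathsf{Def}}
\newcommand{\Ho}{\mathcal{H}\mathit{olieb}^\diamond_d}
\newcommand{\RH}{\mathcal{RH}\mathit{ra}_d}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\lambda}

\begin{document}

\title[Ribbon hypergraphs and involutive Lie bialgebras]{Classification of morphisms from strongly homotopy involutive Lie bialgebras to ribbon hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Merkulov constructed a morphism $\Ho\to\RH$ from the minimal resolution of the properad of involutive Lie bialgebras to the properad of ribbon hypergraphs which is non-trivial on every generator. We compute the cohomology of its deformation complex at $\hbar=1$ and use it to classify such morphisms.

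First, we find all morphisms built from hypergraphs with one hyperedge, and all morphisms for $d=0$. For $d<0$ we classify up to homotopy all morphisms which are non-trivial on every generator. They depend on an infinite sequence of new parameters.

Second, using Kalugin's theorem on ribbon graphs, we show that Merkulov's morphism is rigid up to rescalings for even $d\geq4$. For odd $d\geq3$ its deformations are unobstructed and are counted by modular forms.
\end{abstract}

\maketitle

\section{\bf Introduction}

\subsection{Involutive Lie bialgebras and ribbon hypergraphs}
Cyclic words in a graded vector space with a scalar product form an involutive Lie bialgebra. This structure appears in the theory of necklace Lie bialgebras and in algebraic models of string topology. Merkulov and Willwacher \cite{MW} traced it to a morphism into a properad of ribbon graphs. Merkulov \cite{Me} then allowed hyperedges of any valency and proved that, for every $d\in\Z$, there is a morphism
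$$
\rho^\diamond:\Ho\longrightarrow\RH
$$
which is non-trivial on every generator. He also observed that it can be rescaled separately in each valency. Our purpose is to replace this existence theorem by a classification.

The closest earlier work concerns ribbon graphs. The corresponding deformation complex, which depends on a formal parameter $\hbar$, was introduced in \cite{MW}. Kalugin \cite{Ka}, proving a conjecture of C\u{a}ld\u{a}raru recorded in \cite{AWZ}, identified its cohomology at $\hbar=0$ in genus $g\geq2$ with the compactly supported cohomology of the moduli space $\cM_g$. We know of no earlier computation of the cohomology with the $\hbar$-terms included, and of no classification of morphisms.

Our first result (Theorem \ref{one}) describes all morphisms which, like $\rho^\diamond$, send the generator $\mu_{m,n,a}$ to hypergraphs $G$ with one hyperedge, $m$ boundaries, $n$ vertices and genus $a$. They are
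\begin{equation}\label{family}
\mu_{m,n,a}\longmapsto \la_{m+n+2a-1}\,s^{m+a-1}\,t^{n+a-1}\sum_G\frac{G}{\#\mathrm{Aut}\,G},
\end{equation}
with scalars $\la_2,\la_3,\ldots,s,t$. We call \eqref{family} \emph{non-degenerate} if $st\neq0$ and some $\la_k$ with $k\geq2$ is non-zero. This includes $\rho^\diamond$ and all its non-zero rescalings. For $d=0$ every morphism is given by \eqref{family} with parameters in $\K[[\hbar]]$ (Corollary \ref{dzero}).

Our second result (Theorem \ref{coh}) computes the deformation cohomology of any non-degenerate morphism \eqref{family} at $\hbar=1$. It consists of the rescalings in degree $1$ and of exactly one class in each degree $3,5,7,\ldots$

For $d\neq0$ every morphism has a \emph{leading term} of the form \eqref{family}. Our main result (Theorem \ref{main}) describes the gauge equivalence classes of morphisms with any given non-degenerate leading term:
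$$
\begin{array}{ll}
d<0: & \prod_{i\geq1}\K,\\[1mm]
d\geq4\text{ even}: & \text{one point},\\[1mm]
d\geq3\text{ odd}: & \K\times\prod_{i=3,5,7,\ldots}\K^{2\mathsf m(di+1)},\\[1mm]
d=1: & \text{the zeros of a map }\ \K\times\prod_{g\geq2}H_c^{2g}(\cM_g)\to\prod_{g\geq2}H_c^{2g+1}(\cM_g).
\end{array}
$$
Here $\mathsf m(k)$ is the dimension of the space of modular forms of weight $k$ for $SL_2(\Z)$. For $d<0$, which is the range relevant to the string topology application in \cite{Me}, this classifies all morphisms that are non-trivial on every generator. In particular there are infinitely many independent families of morphisms not homotopic to any of those in \cite{Me}.

The results for $d\leq0$ and Theorem \ref{coh} use nothing about moduli spaces. The results for $d>0$ concern the genus completion of $\RH$ and rely on the preprint \cite{Ka}. The classification is not complete in all cases. We do not treat $d=2$, we do not compute the obstruction map for $d=1$, and for $d\neq 0$ we do not classify the higher terms of morphisms with degenerate leading term.

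The proofs view a hypergraph as a closed diagram in Deligne's category $\mathrm{Rep}(GL_t)$ at $t=1$ \cite{De}. The differential then makes the generating object invertible up to homotopy, and this can be exploited in two ways. Hopf algebras of deletions and contractions, which we also use, are well known; see \cite{KMT}, and \cite{PW} for a twisted Hopf algebra of ordinary graphs.

\subsection{Structure of the paper}
In \S2 we rewrite the deformation Lie algebra in terms of functions on hypergraphs. In \S3 we solve its Maurer--Cartan equation for one hyperedge. In \S4 we compute the cohomology at $\hbar=1$, and in \S5 we study the genus filtration. The classification is proved in \S6. An application to moduli spaces is given in \S7.

\subsection{Some notation}
The ground field $\K$ has characteristic zero, and all cohomology has coefficients in $\K$. We work with properads, so that morphisms take values in connected hypergraphs. If $\pi$ is a permutation of a finite set $E$ and $A\subset E$, then $\pi|_A$ is the first return map of $\pi$ to $A$. The symbol $\Lambda[\ldots]$ denotes an exterior algebra.

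\section{\bf Morphisms of properads as functions on ribbon hypergraphs}

\subsection{Reminder on $\Ho$ \cite{CMW,Me}}
This dg properad is freely generated by corollas $\mu_{m,n,a}$ of degree $1-d(m+n+2a-2)$, with $m\geq1$ outputs and $n\geq1$ inputs, where $a\geq0$ and $m+n+a\geq3$. The differential of $\mu_{m,n,a}$ is the sum of all ways to join two corollas with labels $b,c$ by $l\geq1$ edges, where $a=b+c+l-1$. After the degree shift $\{d\}$ all corollas are symmetric and all signs in this sum are $+$.

\subsection{Reminder on ribbon hypergraphs \cite{Me}}
A ribbon hypergraph $G=(E,\sigma,\alpha)$ is a finite set of edges with two permutations. The cycles of $\sigma$, $\alpha$ and $\sigma\alpha^{-1}$ are its vertices, hyperedges and boundaries. We denote their numbers by $n$, $r$ and $m$. If $G$ is connected, its genus $g$ is defined by $2-2g=m+n+r-\#E$.

The space $\RH(m,n)$ is spanned by connected oriented hypergraphs with labelled vertices and boundaries. A hyperedge has degree $d+1$ and an edge has degree $-d$. An orientation is an ordering, up to even permutations, of whichever of these are odd. We allow infinite sums, that is, we complete by the genus. For $d\leq0$ every morphism will turn out to involve finite sums only.

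Let $A\subset E$ be a union of hyperedges, $A^c$ its complement, and $\alpha_A$ the permutation equal to $\alpha$ on $A$ and to the identity on $A^c$. Define the restriction, deletion and contraction by
$$
G|_A=(A,\sigma|_A,\alpha|_A),\qquad G\setminus A=G|_{A^c},\qquad G/A=\big(A^c,(\sigma\alpha_A^{-1})|_{A^c},\alpha|_{A^c}\big).
$$
The composition of $G_1$ and $G_2$ in $\RH$ matches $l\geq1$ boundaries of $G_1$ with vertices of $G_2$, and sums over the cyclic shuffles of the matched pairs. These shuffles, with the unmatched cycles, are the cycles of $\sigma\alpha_{E_1}^{-1}$ in the resulting hypergraph $G$. Hence the sum over all matchings is the sum of all connected $G$ on $E_1\sqcup E_2$ with $G|_{E_1}=G_1$ and $G/E_1=G_2$. Their genus is
\begin{equation}\label{genus}
g=g_1+g_2+l-1.
\end{equation}

\subsection{Lemma}\label{signs}
{\em In $\RH\{d\}$ an orientation of $G$ is, for either parity of $d$, canonically the same as an ordering of its hyperedges up to even permutations. Composition concatenates these orderings.}

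\begin{proof}
For $d$ even this is the definition, so let $d$ be odd. For a permutation $\pi$ of $E$ let $L(\pi)$ be the top exterior power of the lattice spanned by its cycles. An orientation is a generator of $\det(E)\ot\mathrm{Hom}(L(\sigma),L(\sigma\alpha^{-1}))$, and orientations compose by the Koszul rule.

Write $[x]$ for the cycle through $x$. For $x\neq y$ define an odd isomorphism $\theta_{xy}:L(\pi)\to L(\pi\cdot(xy))$ as follows. If $[x]\neq[y]$, it is $[x]\wedge[y]\wedge\omega\mapsto[x]\wedge\omega$. Otherwise it is the inverse of the map so defined for $\pi\cdot(xy)$.

We identify these maps using Schur's spin cover. In the Clifford algebra of $\R^E$ put $t_{xy}=(x-y)/\sqrt2$, so that $t_{xy}^2=1$. Factorizations of $\pi$ into transpositions give two lifts $\pm\tilde\pi$. A minimal factorization shows that the top exterior component of $\tilde\pi$ is a volume element of $\mathrm{im}(1-\pi)$. Fix an orientation of $\R^E$. Then $\tilde\pi$ singles out the generator $z_1\wedge\dots\wedge z_p$ of $L(\pi)$ for which $\mathrm{top}(\tilde\pi)\wedge1_{z_1}\wedge\dots\wedge1_{z_p}$ is positive, where $1_z$ is the indicator vector of a cycle. If $[x]\neq[y]$, then $\mathrm{top}(\tilde\pi t_{xy})=\mathrm{top}(\tilde\pi)\wedge t_{xy}$. Moreover, modulo $\mathrm{im}(1-\pi)$, the form $t_{xy}\wedge(1_{[x]}+1_{[y]})$ is a positive multiple of $1_{[x]}\wedge1_{[y]}$. So $\theta_{xy}$ corresponds to right multiplication by $t_{xy}$. The same holds when $[x]=[y]$, because $t_{xy}^2=1$.

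For a hyperedge $h$ write $\alpha_h^{-1}=(e_1\ldots e_k)$, and let $\theta_h$ be right multiplication by $t_{e_1e_2}\cdots t_{e_{k-1}e_k}$. This map has parity $k-1$. A cyclic shift of the $e_i$ multiplies it by $(-1)^{k-1}$, as one sees from the top component. The maps for different hyperedges commute in the graded sense. Hence the elements $(e_1\wedge\dots\wedge e_k)\ot\theta_h$ are well defined and odd, and they anticommute. Their product, in a given order of the hyperedges, is an orientation. Finally, $\theta_{xy}$ involves only the cycles through $x$ and $y$. It is therefore unchanged by adding other cycles or passing to first return maps, which gives the compatibility with composition.
\end{proof}

\subsection{The Lie algebra of hypergraphs}
From now on hypergraphs are unlabelled and are oriented by ordering their hyperedges. Let $\sA$ be the span of all of them, including the disconnected ones and the empty one, graded by $r$. It is a graded commutative Hopf algebra under disjoint union and the coproduct
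$$
G\longmapsto\sum_A\pm\,G/A\ot G|_A,
$$
where $\pm$ is the shuffle sign. As an algebra it is free on the connected non-empty hypergraphs. Let $\sC$ be its space of indecomposables, that is, the quotient in which the empty and the disconnected hypergraphs are zero. The graded dual $\fg=\sC^*$ is a Lie algebra under the commutator of
$$
(f\star f')(G)=\sum_A\pm f(G/A)\,f'(G|_A).
$$
Let $F^i\fg$ consist of the functions vanishing in genus $<i$, so that $F^i\fg=\fg$ for $i\leq0$. By \eqref{genus} this is a filtration of Lie algebras.

Let $\Def_d$ be the convolution Lie algebra governing morphisms $\Ho\to\RH$ \cite{MV}. As in \cite[\S2.2]{Me}, we include the component $(m,n,a)=(1,1,0)$, which deforms the differential. We omit multiples of the unit of $\RH$. Morphisms are the Maurer--Cartan elements whose $(1,1,0)$ component vanishes.

\subsection{Proposition}\label{def}
{\em There is an isomorphism of graded Lie algebras
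$$
\Def_d\cong\prod_{j\in\Z}\hbar^jF^{-j}\fg,\qquad|\hbar|=2d.
$$}

\begin{proof}
To $\sum_j\hbar^jf_j$ assign the map
$$
\mu_{m,n,a}\longmapsto\sum_Gf_{a-g(G)}(G)\,\frac{G}{\#\mathrm{Aut}\,G},
$$
summed over labelled hypergraphs with $m$ boundaries and $n$ vertices. By Lemma \ref{signs} this gives every equivariant map exactly once. The condition $a\geq0$ becomes $f_j\in F^{-j}\fg$. The hypergraph $G$ has degree $r+d(2-2g-m-n)$, so its term has degree $r+2d(a-g)$ in $\Def_d$. The exponent $j=a-g$ is additive under composition by \eqref{genus}. Finally, by \S2.2, the groupoid of pairs of hypergraphs with gluing data is equivalent to the groupoid of pairs $(G,A)$ with $G$, $G|_A$ and $G/A$ connected. Hence the convolution product is $\star$.
\end{proof}

For $d\neq0$ we call two morphisms \emph{equivalent} if they are gauge equivalent in $\Def_d$. For $d<0$ the $(1,1,0)$ component lies in positive degrees, so this is the usual homotopy relation. For $d>0$ it also allows conjugation by exponentials of degree zero hypergraphs with one vertex and one boundary.

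\subsection{Boxes and strands}\label{boxes}
A \emph{diagram} consists of boxes, each with some inputs and outputs, and of directed strands joining outputs to inputs. It may have free ends. A closed strand meeting no box is erased, that is, replaced by the scalar $1$. Diagrams can be composed, tensored and traced.

A hypergraph is a closed diagram. A hyperedge of valency $k$ is an odd box $X_k$, invariant under cyclic rotation, with one input and one output for each of its edges. A strand runs from the output $e$ to the input $\sigma(e)$. Deletion replaces $X_k$ by the identity. Contraction replaces it by the cyclic permutation $c_k$ joining the input $e$ to the output $\alpha^{-1}(e)$. If we name each strand after its end point, then $\sigma$ and $\sigma\alpha^{-1}$ are the permutations of strands obtained by deleting, respectively contracting, all boxes. We write $\tau=c_2$ for the flip.

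\section{\bf Morphisms with one hyperedge}

Put $u(G)=\frac12(\#E-r+m-n)$ and $v(G)=\frac12(\#E-r-m+n)$. For connected $G$ these are $m+g-1$ and $n+g-1$. They are additive, in the sense that
\begin{equation}\label{add}
u(G)=u(G|_A)+u(G/A),\qquad v(G)=v(G|_A)+v(G/A).
\end{equation}
Indeed, $m-n$ for $G|_A$ is the change in the number of cycles from $\sigma$ to $\sigma\alpha_A^{-1}$, and for $G/A$ it is the change from $\sigma\alpha_A^{-1}$ to $\sigma\alpha^{-1}$.

For $\la=(\la_1,\la_2,\ldots)$ and $(s,t)\neq(0,0)$, define $\Omega_{\la,s,t}\in\fg^1$ on hypergraphs with one hyperedge, of valency $k$, by
$$
\Omega_{\la,s,t}(G)=\la_k\,s^{u(G)}t^{v(G)},\qquad 0^0=1.
$$
Its $(1,1,0)$ component is given by $\la_1$. For $\la_1=0$ it corresponds to \eqref{family}.

\subsection{Theorem}\label{one}
{\em Over any field of characteristic zero, the solutions $c\in\fg^1$ of $c\star c=0$ are exactly the elements $\Omega_{\la,s,t}$.}

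\begin{proof}
The equation says that
\begin{equation}\label{mc}
c(G\setminus h')\,c(G/h)=c(G/h')\,c(G\setminus h)
\end{equation}
for every connected $G$ with two hyperedges $h,h'$. By \eqref{add} it holds for $\Omega_{\la,s,t}$.

Conversely, let $c$ be a solution. Cut $N$ distinct strands of a hypergraph with one hyperedge. This gives a diagram $P$ with $N$ inputs and $N$ outputs. Deleting and contracting its box give permutations $\nu_P,\beta_P\in\mathbb S_N$. For two such diagrams and $\pi_1,\pi_2\in\mathbb S_N$, equation \eqref{mc} for $G=\tr(P\pi_1Q\pi_2)$ reads
\begin{equation}\label{glue}
c(\tr P\pi_1\nu_Q\pi_2)\;c(\tr Q\pi_2\beta_P\pi_1)=c(\tr P\pi_1\beta_Q\pi_2)\;c(\tr Q\pi_2\nu_P\pi_1).
\end{equation}

First take $N=2$. Replacing $P$ by $P\tau$ if necessary, assume $\nu_P=1$. Put $P^0=\tr P$ and $P^1=\tr P\tau$. Call $P$ \emph{twisted} if $\beta_P=\tau$. The two strands lie on different vertices of $P^0$ and on the same vertex of $P^1$.
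\begin{itemize}
\item If $P$ is twisted, they lie on the same boundary of $P^0$ and on different boundaries of $P^1$. Passing from $P^0$ to $P^1$ changes $(u,v)$ by $(1,-1)$.
\item If $P$ is untwisted, they lie on different boundaries of $P^0$ and on the same boundary of $P^1$. The pair $(u,v)$ does not change.
\end{itemize}
We also use the following fact. If $n\geq2$, some two strands lie on the same boundary and on different vertices. Otherwise every cycle of $\sigma$ would be invariant under $\sigma\alpha^{-1}$, and hence under the long cycle $\alpha$. Likewise, if $m\geq2$, some two strands lie on the same vertex and on different boundaries.

\smallskip
{\sc Case 1:} there is a twisted $Q$ with $(s,t):=(c(Q^1),c(Q^0))\neq(0,0)$. Taking $\pi_1=1$ and $\pi_2\in\{1,\tau\}$ in \eqref{glue} gives
$$
s\,c(P^0)=t\,c(P^1)\ \text{ for twisted }P,\qquad c(P^0)=c(P^1)\ \text{ for untwisted }P.
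$$
If $st\neq0$, then $c/(s^uт^v)$ is unchanged when $\sigma$ is multiplied by any transposition. So it depends only on the valency, as required.

If $t=0$, the first relation shows that $c$ vanishes whenever $n\geq2$. If $n=1$ and some boundary contains two strands, the hypergraph is $P^1$ for an untwisted $P$. Then $P^0$ has two vertices, so $c$ vanishes again. There remains only $\sigma=\alpha$, which is the case $v=0$. Thus $c=\Omega_{\la,s,0}$ for some $\la$. If $s=0$, the same argument applies with vertices and boundaries exchanged.

\smallskip
{\sc Case 2:} $c(Q^0)=c(Q^1)=0$ for all twisted $Q$. Then $c$ vanishes unless $m=n=1$. Take a hypergraph $G$ with $m=n=1$ and valency $\geq2$. The cyclic orders $\sigma$ and $\sigma\alpha^{-1}$ are different, so they differ on some three strands. Cutting these gives $P$ with $\tr P=G$, $\nu_P=\gamma$ and $\beta_P=\gamma^{-1}$, where $\gamma$ is a $3$-cycle. In \eqref{glue} take $Q=P$, let $\pi_1$ be a transposition, and put $\pi_2=\gamma^{-1}\pi_1$. Then
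$$
\pi_1\nu_P\pi_2=\pi_2\beta_P\pi_1=1,\qquad\pi_2\nu_P\pi_1=\gamma.
$$
The left side of \eqref{glue} is $c(G)^2$. The right side is zero, since $\tr P\gamma$ has three boundaries. So $c$ vanishes in all valencies $\geq2$.
\end{proof}

\subsection{Corollary}\label{dzero}
{\em For $d=0$ the morphisms $\Ho\to\RH$ are exactly the elements $\Omega_{\la,s,t}$ with $\la_k,s,t\in\K[[\hbar]]$, where $\la_1\equiv0$ and $(s,t)\not\equiv(0,0)$ modulo $\hbar$.}

\begin{proof}
By Proposition \ref{def}, an element of degree $1$ is a function $c$ on hypergraphs with one hyperedge such that $c(G)\in\hbar^{-g(G)}\K[[\hbar]]$. Apply Theorem \ref{one} over $\K((\hbar))$, and scale $(s,t)$ so that it is integral and non-zero modulo $\hbar$. The genus zero hypergraphs $\sigma=\alpha$ and $\sigma=1$ show that $\la_ks^{k-1}$ and $\la_kt^{k-1}$ are integral. Hence $\la_k$ is integral. The $(1,1,0)$ component is then $\la_1$ modulo $\hbar$. Only hypergraphs with $g\leq a$ occur in the image of $\mu_{m,n,a}$, so all sums are finite.
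\end{proof}

\section{\bf Cohomology of the hypergraph complex}

\subsection{The differential}
Fix a non-degenerate $\Omega=\Omega_{\la,s,t}$. By \eqref{add}, the map $f\mapsto s^ut^vf$ is an automorphism of the filtered Lie algebra $\fg$. So we may assume $s=t=1$. The differential $[\Omega,-]$ is then, up to sign, dual to
$$
DG=\sum_{i=1}^r(-1)^{i-1}\la_{\#h_i}\,\big(G/h_i-G\setminus h_i\big).
$$
This operator is a derivation and a coderivation of $\sA$. In the language of \S\ref{boxes} it is
\begin{equation}\label{DX}
DX_k=\la_k(c_k-1).
\end{equation}
Choose $k\geq2$ with $\la_k\neq0$, and take the trace of \eqref{DX} over $k-2$ strands. We find that \emph{the flip $\tau$ is homologous to the identity}. The next lemma shows how to use this.

\subsection{Lemma}\label{key}
{\em Let $T(p,q)$ be the complexes of diagrams with $p$ outputs and $q$ inputs on some set of boxes, with a differential prescribed on the boxes. Suppose that $\tau$ is homologous to $1$. Adjoin new boxes with zero differential, each invariant under a prescribed group of permutations of its inputs and of its outputs. Assume that every old box, or else every new box, has as many inputs as outputs.

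Then the homology of closed diagrams is a free $H(T(0,0))$-module. A basis is indexed by the collections of new boxes which have equal total numbers of inputs and outputs and contain no odd box twice. The basis element of a collection is represented by any wiring of its boxes among themselves.}

\begin{proof}
In $H(T)$ all permutations equal the identity. For $f\in H(T(N,N))$, compose $f\ot1_N$ with the permutation exchanging the two groups of $N$ strands, and take the trace over the first group. The result is $f$. Since the permutation may be omitted, the result is also $\tr(f)\,1_N$. As $\tr(1_N)=1$, it follows that $H(T(N,N))$ is free of rank one over $H(T(0,0))$, with trivial action of $\mathbb S_N\times\mathbb S_N$.

By our assumption, a collection of new boxes occurs in a closed diagram only if it has the same number $N$ of inputs and outputs. The diagrams containing a given collection form the coinvariants of $T(N,N)$ under a finite group. This group permutes inputs and outputs, with the Koszul sign for exchanging odd boxes. Coinvariants commute with homology, and the claim follows.
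\end{proof}

Let $y_k=\tr X_k$ be the \emph{star}, with one hyperedge and $k$ univalent vertices. It is a cycle.

\subsection{Theorem}\label{coh}
{\em For non-degenerate $\Omega$, the homology of $(\sC,D)$ has a basis consisting of the stars $y_k$, $k\geq1$, and one further class in each odd degree. Thus
$$
H^r(\fg,[\Omega,-])=\begin{cases}
\K\oplus\prod_{k\geq1}\K&\text{if }r=1,\\
\K&\text{if }r=3,5,7,\ldots,\\
0&\text{if }r\text{ is even}.
\end{cases}
$$
The classes of degree $1$ are the variations of $s/t$ and of the $\la_k$. The same holds for ribbon graphs, with $\la_2\neq0$ and the single star $y_2$.}

\begin{proof}
Introduce three auxiliary boxes. The boxes $\si$ and $\spp$ are cycles of degree $0$; the first has just one output and the second just one input. The box $\sh$ has degree $1$, one input and one output, and
$$
D\sh=1-\si\spp.
$$
Let $\mathsf B$ be the dg algebra of closed diagrams in $\si,\spp,\sh$. It is the free graded commutative algebra on
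$$
x_r=\spp\,\sh^r\,\si\quad(r\geq0),\qquad b_r=\tr\sh^r\quad(r\text{ odd}),
$$
since traces of positive even powers of $\sh$ vanish. Let $\mathsf R$ be the dg algebra of closed diagrams in $\si,\spp,\sh$ and the $X_k$. We compute $H(\mathsf R)$ in two ways. The filtrations used are finite in each degree.

\smallskip
{\sc Step 1.} Filter $\mathsf R$ by the number of boxes $\sh$. In the associated graded complex $\si,\spp,\sh$ have zero differential. Lemma \ref{key} applies with these as the new boxes. It shows that the inclusion
$$
\sA\ot\K[x_0]\ot\Lambda[b_1]\longrightarrow\mathsf R
$$
is a quasi-isomorphism on the associated graded complexes, and hence is a quasi-isomorphism. Since $Db_1=1-x_0$, we get $H(\mathsf R)\cong H(\sA)$.

\smallskip
{\sc Step 2.} Among diagrams in $\si,\spp,\sh$ the flip is also homologous to the identity, because
$$
\tau\sim\tau\circ(\si\spp\ot\si\spp)=\si\spp\ot\si\spp\sim1.
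$$
Filter $\mathsf R$ by the number of boxes $X_k$, and apply Lemma \ref{key} with these as the new boxes. We find that
$$
\mathsf B\ot\Lambda[y_1,y_2,\ldots]\longrightarrow\mathsf R
$$
is a quasi-isomorphism.

\smallskip
{\sc Step 3.} From $D(\sh^r)=\sum_{j=0}^{r-1}(-1)^j\sh^j(1-\si\spp)\sh^{r-1-j}$ we obtain
$$
Db_1=1-x_0,\qquad Db_r=-r\,x_{r-1}\ \ (r\geq3),\qquad Dx_r=\sum_{j=0}^{r-1}(-1)^j(x_{r-1}-x_jx_{r-1-j}).
$$
The subalgebra $\mathsf B_0$ generated by the $b_r$ and $Db_r$ is a Koszul complex with homology $\K$. As an algebra, $\mathsf B=\mathsf B_0\ot\Lambda[x_1,x_3,\ldots]$. Filtering by the degree in the second factor shows that the quotient map
$$
\mathsf B\longrightarrow\mathsf B/(b_r,Db_r)=\Lambda[x_1,x_3,\ldots]
$$
is a quasi-isomorphism. In the quotient $x_0=1$ and $x_2=x_4=\dots=0$, so $Dx_1=0$. For odd $r\geq3$, the only terms left in $Dx_r$ are the products $x_jx_{r-1-j}$ with $j$ odd, and their sum vanishes by anticommutativity. So the quotient has zero differential.

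\smallskip
The three steps give an isomorphism of algebras
$$
H(\sA)\cong\Lambda[x_1,x_3,x_5,\ldots]\ot\Lambda[y_1,y_2,\ldots].
$$
Now $\sA$ is a connected commutative dg Hopf algebra. The convolution logarithm of its identity map commutes with $D$, kills decomposables, and is the identity modulo decomposables. It therefore gives a section $\sC\to\sA$ of complexes, and hence an isomorphism $\mathrm{Sym}(\sC)\cong\sA$ of dg algebras. So $H(\sC)$ is the space of indecomposables of $H(\sA)$, as claimed.

The variations of the $\la_k$ are cocycles dual to the stars. The variation of $s/t$ is a cocycle which is not a combination of these. Together they give all of $H^1$. For ribbon graphs the proof is the same, using only the box $X_2$.
\end{proof}

\section{\bf The genus filtration and moduli spaces of curves}

We keep the notation of \S4. Let $\sC_{\leq g}\subset\sC$ be the subcomplex spanned by hypergraphs of genus $\leq g$. Let $\sC^{(k)}\subset\sC$ be the subcomplex spanned by hypergraphs all of whose hyperedges have valency $k$.

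\subsection{Proposition}\label{reduce}
{\em If $k\geq2$ and $\la_k\neq0$, then the inclusion
$$
\sC^{(k)}\oplus\bigoplus_{l\neq k}\K y_l\longrightarrow\sC
$$
is a quasi-isomorphism on each step of the genus filtration. Consequently, apart from the stars, $\sC$ is connected by filtered quasi-isomorphisms to the complex of ribbon graphs with $DX_2=\tau-1$.}

\begin{proof}
Call a hyperedge \emph{frozen} if its valency is not $k$, and filter by the number of frozen hyperedges. On the associated graded complex $D$ acts only on the other hyperedges. The part without frozen hyperedges is $\sC^{(k)}$. In any other part we may label the edges of the frozen hyperedges and take coinvariants at the end.

Let $e$ be such an edge. Define $\epsilon_eG$ by detaching $e$ from its vertex and giving it a univalent vertex of its own; the old vertex is erased if it becomes empty. Define $\eta_eG$ by adding a hyperedge $f=(f_1\ldots f_k)$, placed first in the ordering, as follows. The edge $f_1$ takes the place of $e$ at its vertex, the edges $e$ and $f_2$ form a new bivalent vertex, and $f_3,\ldots,f_k$ end in univalent vertices.

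The operation $\eta_e$ preserves the genus and the number of components. Following the strands gives
$$
(\eta_eG)/f=G,\qquad(\eta_eG)\setminus f=\epsilon_eG.
$$
In particular $\epsilon_e$ preserves the genus filtration of $\sC$. Both $\eta_e$ and $\epsilon_e$ are substitutions for the frozen box, so they commute with the deletion and contraction of other boxes. Hence
$$
D\eta_e+\eta_eD=\la_k(1-\epsilon_e).
$$
The product of the commuting idempotents $\epsilon_e$ is thus homotopic to the identity on each $\sC_{\leq g}$. It turns every frozen hyperedge into a separate star. Since disconnected hypergraphs vanish in $\sC$, its image is spanned by the single stars $y_l$. This proves the first claim.

For the second claim, choose $\la'$ with $\la'_k=\la_k$ and $\la'_2\neq0$. Apply the first claim to $(\la,k)$, $(\la',k)$ and $(\la',2)$, and then rescale $X_2$.
\end{proof}

\subsection{Reminder on ribbon graph complexes}\label{rem}
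For ribbon graphs, $\gr^g\fg=F^g\fg/F^{g+1}\fg$ is the genus $g$ part of the complex $(\mathsf{RGC},\delta+\Delta_1)$ of \cite{MW}, graded by $r$. The vertex splitting $\delta$ preserves the number $m$ of boundaries, and $\Delta_1$ raises it by one. We use two results about this complex.
\begin{itemize}
\item[(a)] By the ribbon graph decomposition of moduli space (see \cite[\S1]{MW}), for $2g+m>2$ the $\delta$-cohomology in degree $r$ is the sign-isotypic part of $H_c^{r-m}(\cM_{g,m})$. For $g=0$, $m\leq2$ and $r\geq2$ it is spanned by the $r$-gon, which is non-zero exactly when $r\equiv1\bmod4$.
\item[(b)] For $g\geq2$ the $(\delta+\Delta_1)$-cohomology in degree $r$ is $H_c^{r-1}(\cM_g)$ \cite[Theorem 2]{Ka}.
\end{itemize}
The low genus cases below are also treated in \cite{Ka}. We include the short argument.

\subsection{Proposition}\label{graded}
{\em Let $\Omega$ be non-degenerate.
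\begin{itemize}
\item[(i)] For $r\geq2$, the space $H^r(\gr^0\fg)$ is $\K$ if $r\equiv1\bmod4$, and is zero otherwise.
\item[(ii)] The space $H^r(\gr^1\fg)$ is $\K$ for $r=3$. It has dimension $2\mathsf m(p+1)-1$ for $r=2p$ with $p\geq3$ odd, and is zero otherwise.
\item[(iii)] For $g\geq2$ we have $H^r(\gr^g\fg)=H_c^{r-1}(\cM_g)$. This vanishes unless $2g+1\leq r\leq6g-5$.
\end{itemize}}

\begin{proof}
By Proposition \ref{reduce} we may work with ribbon graphs. Part (iii) is (b), together with $\dim_\R\cM_g=6g-6$ and the vanishing of $H^j(\cM_g)$ for $j\geq4g-5$ \cite{Ha,CFP,MSS}.

For the rest, note that removing the fixed loci of transpositions from a space does not change the sign part of its compactly supported cohomology. For $m\geq3$ the configuration space of $m-1$ points in $\mathbb C$ therefore has no sign part for $\mathbb S_{m-1}$. The same follows for its quotient $\cM_{0,m}$ by the affine group. With (a) this proves (i).

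In genus $1$ we may similarly replace $\cM_{1,m}$ by the family over $\cM_{1,1}$ with fibres $C^m/C$, where $C$ is the elliptic curve (cf.\ \cite{CF}). The cohomology of the fibre is the exterior algebra on $H^1(C)\ot\K^m/\K$. Its sign part is $\mathrm{Sym}^{m-1}H^1(C)$, in degree $m-1$. So the $\delta$-cohomology in degree $r$ is $H_c^{r-2m+1}(\cM_{1,1},\mathrm{Sym}^{m-1}H^1)$. For $m=1$ this is $\K$, in degree $r=3$, and for even $m$ it vanishes. For odd $m\geq3$ the Eichler--Shimura theorem shows that it lies in degree $r=2m$ and has dimension $2\mathsf m(m+1)-1$. No two of these degrees are consecutive, so $\Delta_1$ changes nothing.
\end{proof}

\subsection{Lemma}\label{polygon}
{\em For $r\geq5$ with $r\equiv1\bmod4$, the map $H^r(\fg)\to H^r(\gr^0\fg)$ is an isomorphism.}

\begin{proof}
Both spaces are one-dimensional. By Proposition \ref{reduce} it suffices to find a cycle of genus zero ribbon graphs which is non-zero in $H_r(\sC)$.

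Write $V$ for a strand and $V^*$ for a reversed strand. Grouping together the input and the output of each of its two edges, view $X_2$ as an endomorphism $X$ of $V\ot V^*$. Then $DX=1-\epsilon$, where $\epsilon$ is the idempotent given by evaluation followed by coevaluation. So $Y=(1-\epsilon)X(1-\epsilon)$ is a contracting homotopy of $L=\mathrm{im}(1-\epsilon)$. The element $z=\tr Y^r$ is a cycle, because $Dz=r\tr Y^{r-1}=0$. It is a combination of the $r$-gon and of disjoint unions of paths, so its image in $\sC$ has genus zero.

To detect $z$, use a second category of diagrams. It has a strand $W$ whose closed loop equals $0$, and one box $\sh$ with $D\sh=1_W$. Its closed diagrams form the algebra $\Lambda[b_1,b_3,\ldots]$, where $b_r=\tr\sh^r$, with zero differential. Send $V$ to $\mathbf1\oplus W$, which has dimension $1$, and let $\pi$ be the projection onto $\mathbf1$. Send $X_2$ to
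$$
\tfrac12(\tau-1)\big(\sh\ot(1+\pi)+(1+\pi)\ot\sh\big).
$$
This element commutes with $\tau$, and its differential is $(\tau-1)(1-\pi\ot\pi)=\tau-1$. We obtain a morphism of dg algebras $\Phi$ from ribbon graphs to $\Lambda[b_1,b_3,\ldots]$.

In the second category, the trace of the $r$-th power of a contracting homotopy does not depend on the homotopy. Indeed, along a segment $Y_\xi$ of homotopies its derivative is $r\tr(\dot YY_\xi^{r-1})$. The endomorphism $\dot YY_\xi^{r-1}$ is a cycle on a contractible object, hence a boundary, so its trace is zero.

The image of $L$ is isomorphic to $W\oplus W^*\oplus(W\ot W^*)$. Using the homotopies $\sh$, $\sh^*$ and $\sh\ot1$ on the three summands, we get
$$
\Phi(z)=b_r+(-1)^{r(r-1)/2}\,b_r+0=2b_r.
$$
This is indecomposable, so $z$ is not a boundary in $\sC$.
\end{proof}

\section{\bf Classification of morphisms}

\subsection{The leading term}
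Let $d\neq0$. Give $\hbar^jf\in\Def_d$ the \emph{weight} $i=j$ if $d<0$, and $i=-j$ if $d>0$. An element of degree $p$ and weight $i$ is a function on hypergraphs with $p+2|d|i$ hyperedges. So only weights $i\geq0$ occur in degrees $p\leq2$, and only weights $i\geq1$ occur in degree $0$.

The weight zero part of a morphism is therefore a solution of $c\star c=0$ which is unchanged by gauge transformations. We call it the \emph{leading term}. By Theorem \ref{one} it equals some $\Omega_{\la,s,t}$ with $\la_1=0$.

The following is a standard form of the obstruction theory of \cite{GM}.

\subsection{Lemma}\label{kur}
{\em Let $\fl=\prod_{i\geq1}\fl_i$ be a weight graded dg Lie algebra with $H^0(\fl)=0$. Then the gauge classes of its Maurer--Cartan elements correspond bijectively to the zeros of a map $\prod_iH^1(\fl_i)\to\prod_iH^2(\fl_i)$. The $i$-th component of this map is a polynomial, without constant or linear terms, in the components of lower weight.}

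\begin{proof}
Write $\partial$ for the differential, and choose a complement $N_i$ to the coboundaries in $\fl_i^1$. By induction on the weight, each Maurer--Cartan element is equivalent to one in $\prod N_i$.

Suppose that $e^\xi$ takes one such element $\gamma$ to another, $\gamma'$, and let $\xi_i$ be the lowest component of $\xi$. Then $\partial\xi_i\in N_i$, so $\partial\xi_i=0$ and hence $\xi_i=\partial\zeta$. The exponential of $\partial\zeta+[\gamma,\zeta]$ fixes $\gamma$, and we can use it to raise the weight of $\xi$. Repeating this gives $\gamma=\gamma'$.

It remains to solve $\partial\gamma_i=-\frac12\sum_{0<j<i}[\gamma_j,\gamma_{i-j}]$ with $\gamma_i\in N_i$. If the lower equations hold, the right side is a cocycle. Its class is the only obstruction, and the solutions, if any, form a torsor over $H^1(\fl_i)$. A choice of linear splittings turns this recursion into the required map.
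\end{proof}

\subsection{Main Theorem}\label{main}
{\em Let $\Omega=\Omega_{\la,s,t}$ be non-degenerate, with $\la_1=0$. Let $\mathcal S_d(\Omega)$ be the set of equivalence classes of morphisms $\Ho\to\RH$ with leading term $\Omega$.
\begin{itemize}
\item[(i)] If $d<0$, then $\mathcal S_d(\Omega)\cong\prod_{i\geq1}\K$. The $i$-th parameter first appears in hypergraphs with $2|d|i+1$ hyperedges. All these morphisms involve finite sums only.
\item[(ii)] If $d\geq4$ is even, every morphism with leading term $\Omega$ is equivalent to $\Omega$.
\item[(iii)] If $d\geq3$ is odd, then $\mathcal S_d(\Omega)\cong\K\times\prod_{i=3,5,7,\ldots}\K^{2\mathsf m(di+1)}$.
\item[(iv)] If $d=1$, then $\mathcal S_d(\Omega)$ is the zero set of a map
$$
\K\times\prod_{g\geq2}H_c^{2g}(\cM_g)\longrightarrow\prod_{g\geq2}H_c^{2g+1}(\cM_g)
$$
of the kind described in Lemma \ref{kur}, with the genus as the weight and the first factor in weight $1$.
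\end{itemize}}

\begin{proof}
Let $\fl=\prod_{i\geq1}\fl_i$ be the positive weight part of $\Def_d$, with differential $[\Omega,-]$. By Proposition \ref{def},
$$
H^p(\fl_i)=H^{p+2|d|i}(\fg)\quad(d<0),\qquad H^p(\fl_i)=H^{p+2di}(F^i\fg)\quad(d>0).
$$
We compute these groups for $p=0,1,2$ and apply Lemma \ref{kur}.

\smallskip
{\sc The case $d<0$.} Theorem \ref{coh} gives $H^0(\fl_i)=H^2(\fl_i)=0$ and $H^1(\fl_i)=\K$. Since $j=a-g\geq0$, the image of $\mu_{m,n,a}$ involves only hypergraphs of genus $g\leq a$ with $1+2|d|(a-g)$ hyperedges. There are finitely many of these. Terms of positive weight have $a\geq1$, so the $(1,1,0)$ component vanishes. This proves (i).

\smallskip
{\sc The case $d\geq3$.} Fix $i\geq1$ and let $r\geq2di-1$, so that $r\geq5$. By Proposition \ref{graded}(iii), the genera $2,\ldots,i-1$ have cohomology only in degrees $\leq6i-11$, which are less than $r$. By Lemma \ref{polygon}, the genus zero classes of degree $\geq2$ lift to $\fg$. Hence
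$$
H^r(\fg/F^i\fg)\cong\begin{cases}H^r(\gr^0\fg)&\text{if }i=1,\\ H^r(\gr^0\fg)\oplus H^r(\gr^1\fg)&\text{if }i\geq2.\end{cases}
$$
By Theorem \ref{coh} and Proposition \ref{graded}, the map $H^r(\fg)\to H^r(\fg/F^i\fg)$ behaves as follows.
\begin{itemize}
\item For $r\equiv0\bmod4$, both spaces are zero.
\item For $r\equiv1\bmod4$, it is an isomorphism.
\item For $r\equiv2\bmod4$, the source is zero. The target is $H^r(\gr^1\fg)$ if $i\geq2$, and zero if $i=1$.
\item For $r\equiv3\bmod4$, the source is $\K$ and the target is zero.
\end{itemize}
The long exact sequence now gives $H^{2di}(F^i\fg)=H^{2di+2}(F^i\fg)=0$. If $di$ is even, it also gives $H^{2di+1}(F^i\fg)=0$. If $di$ is odd, this last space has dimension $1$ for $i=1$, and dimension $1+(2\mathsf m(di+1)-1)$ for $i\geq3$. These are the dimensions in (ii) and (iii).

\smallskip
{\sc The case $d=1$.} For $g\geq1$ and $r\leq2g$, Proposition \ref{graded} gives $H^r(\gr^g\fg)=0$. The space $F^i\fg$ is dual to the exhaustively filtered complex $\sC/\sC_{\leq i-1}$, so $H^r(F^i\fg)=0$ for $r\leq2i$. Applying this to $i$ and to $i+1$, we get
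$$
H^0(\fl_i)=0,\qquad H^1(\fl_i)\cong H^{2i+1}(\gr^i\fg),\qquad H^2(\fl_i)\hookrightarrow H^{2i+2}(\gr^i\fg).
$$
By Proposition \ref{graded} these are the spaces in (iv).

\smallskip
It remains to check that, for $d>0$, every gauge class contains an element with zero $(1,1,0)$ component. Let $\fl'\subset\fl$ be the dg Lie subalgebra of functions supported on hypergraphs without univalent hyperedges. The differential preserves the number of univalent hyperedges, so $\fl'$ has a complementary subcomplex. This complement is acyclic by Proposition \ref{reduce}.

Choose the spaces $N_i$ in Lemma \ref{kur} compatibly with this decomposition. By induction on the weight, all Maurer--Cartan elements in $\prod N_i$ then lie in $\fl'$. In weight $i$ the $(1,1,0)$ component consists of hypergraphs with $m=n=1$ and genus $i$. Without univalent hyperedges they satisfy $2r\leq\#E=r+2i$. So $r\leq2i<2di+1$, and none of them has degree $1$.
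\end{proof}

\subsection{Corollary}
{\em For $d<0$, the homotopy classes of morphisms $\Ho\to\RH$ which are non-trivial on every generator are in bijection with
$$
\K^*\times\prod_{k\geq2}\K^*\times\prod_{i\geq1}\K.
$$
The first two factors record $s$ and the $\la_k$, normalized by $t=1$. The morphisms of \cite{Me} have all coordinates in the last factor equal to zero.}

\begin{proof}
For $d<0$ the generators $\mu_{m,n,0}$ receive only the leading term. They all have non-zero images exactly when $st\neq0$ and $\la_k\neq0$ for all $k\geq2$. In that case the leading term is non-zero on every generator, since hypergraphs with one hyperedge exist for every type $(m,n,a)$. Now apply Theorem \ref{main}(i).
\end{proof}

For $d=1$ the space of first order deformations in weight $g\geq2$ is $H_c^{2g}(\cM_g)$. This group is not known in general, and its dimension grows at least exponentially with $g$ \cite{CGP}. So the one-dimensionality found in each weight for $d<0$ fails for $d=1$.

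\section{\bf A geometric application: cancellations in the cohomology of moduli spaces}

The ribbon graph complex is finite-dimensional in each degree, so the spectral sequence of its genus filtration converges. Theorem \ref{coh} and Proposition \ref{graded} give the following.

\subsection{Corollary}
{\em There is a spectral sequence whose first page, in genus $g\geq2$ and degree $r$, is $H_c^{r-1}(\cM_g)$, and in genus $0$ and $1$ is given by Proposition \ref{graded}. Its differentials raise the genus, and raise the degree by one. In degrees $r\geq2$ its limit is zero for $r$ even and one-dimensional for $r$ odd.}

\smallskip

As a check, consider the genus one class of degree $6$. It is not hit, by Lemma \ref{polygon}, so it must kill a class of degree $7$. One more class of degree $7$ must survive. The first page in degree $7$ is $H_c^6(\cM_2)\oplus H_c^6(\cM_3)$, and the first summand is one-dimensional. Hence $H^6(\cM_3)\neq0$, in agreement with Looijenga's computation \cite{Lo}.

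An analogous spectral sequence for ordinary graph complexes was found in \cite{KWZ}. Barkan and Steinebrunner have announced a genus filtration of the Madsen--Tillmann spectrum $MTSO_2$ \cite{St}. We expect it to give the same spectral sequence, with the surviving classes corresponding to the $\kappa$-classes. We do not prove this comparison, and we claim no priority for the existence of such a spectral sequence.

\end{document}
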